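\documentclass[11pt]{article}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill\mbox{$\diamond$}\par\medskip}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{A short proof of the regularity of the law for equations with position dependent jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bally and Cl\'ement on the regularity of the law of a $d$-dimensional jump process whose jump rate depends on the position. The proof uses one jump and one integration by parts formula on $\mathbb{R}^d$. It covers all the cases of their theorem at once, needs fewer hypotheses and gives more regularity.

\textbf{MSC}. Primary: 60H10, Secondary: 60H07

\textbf{Key words}: Stochastic equations, Poisson point measures, Regularity of the density, Sobolev norms.
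\end{abstract}

\section{Introduction}

This paper has an analytic part and a probabilistic part. The first one contains two estimates for the derivatives of an image measure. In the second one we apply them to the Markov process $X$ on $\mathbb{R}^d$ with generator
\begin{equation}
Lf(x)=\langle g(x),\nabla f(x)\rangle+\int_{\mathbb{R}^d}\big(f(x+c(z,x))-f(x)\big)\gamma(z,x)\mu(dz). \label{gen}
\end{equation}
We prove that $X_t$ has a density of class $\mathcal{C}^k$ as soon as $\theta t>k+d$, where $\theta\in(0,\infty]$ measures the abundance of non degenerate jumps.

This contains the main theorem of Bally and Cl\'ement [B.C]. They build a Malliavin calculus on the amplitudes of all the jumps of a truncated process. Every jump contributes $x$-derivatives of $\ln\gamma$ to the weights. So either these derivatives are assumed to be integrable in $z$, or the weights blow up when the truncation is removed and the regularity obtained is limited by the truncation error. Bally and Caramellino [Ba.Ca] study the same equation by interpolation and also obtain regularity in the starting point, which we do not consider. Bally, Goreac and Rabiet [B.G.R] show that the semigroup preserves $\mathcal{C}^k_b$, again under integrability conditions on the derivatives of $\ln\gamma$.

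Our plan is the one which Fournier [F] introduced for $d=1$ and $\gamma=\gamma(x)$: a single jump creates a smooth density, the semigroup propagates its $W^{n,1}$ norm, and one concludes with the Fourier transform. In [F] the propagation is the technical part, and it is obtained from a study of approximate Fokker--Planck equations. Fournier expected that higher dimensions would require very strong non degeneracy conditions, and the extension is regarded as difficult in [B.C]. Our contribution is to carry out both steps directly, in any dimension and under the hypotheses of [B.C].

Let us explain how. Given the times and the marks $z$ of the proposed jumps, the process alternates between a smooth flow and the Markov kernels
\[
K_zf(x)=f(x)+\frac{\gamma(z,x)}{\overline{C}}\big(f(x+c(z,x))-f(x)\big),
\]
where $\overline{C}$ is a bound for $\gamma$. A derivative which falls on $\gamma$ multiplies the difference between jumping and not jumping, and this difference has the size $\overline{c}(z)$ of the jump. As a result $K_z$, acting on measures, has norm at most $1+C\overline{c}(z)$ in $W^{n,1}$. Since $\overline{c}$ is integrable, the product of these norms over all the jumps has a finite expectation. This is the whole proof of the propagation. To create the density, we mollify a lower bound for the jump intensity on the set where $z\mapsto c(z,x)$ is non degenerate. We obtain jumps which have a smooth law and are accepted whatever the position, and we wait for the first of them. This is a minorization in the classical manner of Doeblin and Nummelin [N]; see [L] for splitting methods in a related setting.

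Compared with [B.C], we need no Malliavin covariance matrix, no Ornstein--Uhlenbeck operator, no second representation of the process and no rate for the truncation error. Compared with [F], we need no forward equation, no inverse of the jump maps and no position dependent clock. No lemma of these papers is used.

Section 2 contains the integration by parts formula and the two estimates. In Section 3 we state the main results, Proposition \ref{fourier} and Theorem \ref{density}, compare them with those of [B.C] and prove them.

\section{Integration by parts for image measures}

\subsection{Notations}

For a multi-index $\beta=(\beta_1,\dots,\beta_q)\in\{1,\dots,d\}^q$, possibly void, we write $|\beta|=q$ and $\partial_\beta=\partial_{\beta_1}\cdots\partial_{\beta_q}$. Let $\nu$ be a finite signed measure on $\mathbb{R}^d$. Its derivatives are taken in the sense of distributions, and we set
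\[
\|\partial_\beta\nu\|_0=\sup\Big\{\int\partial_\beta f\,d\nu:\ f\in\mathcal{C}_c^\infty,\ |f|\le1\Big\},\qquad
\|\nu\|_n=\sum_{|\beta|\le n}\|\partial_\beta\nu\|_0 .
\]
So $\|\cdot\|_0$ is the total variation norm, which no Markov kernel increases. As a sum of suprema of linear forms, $\|\cdot\|_n$ satisfies $\|E\nu\|_n\le E\|\nu\|_n$ for a random probability measure $\nu$. If $\|\nu\|_1<\infty$, a cutoff shows that $\int\partial_if\,d\nu=-\int f\,d(\partial_i\nu)$ for all $f\in\mathcal{C}^1_b$. In particular
\begin{equation}
\Big|\int e^{i\langle\xi,x\rangle}\nu(dx)\Big|\le C_{n,d}\,|\xi|^{-n}\|\nu\|_n. \label{decay}
\end{equation}
The image of $\nu$ by a map $\phi$ is denoted by $\phi_*\nu$, and $\nabla\phi=(\partial_j\phi^i)_{i,j}$. Matrices carry the operator norm.

\subsection{The integration by parts formula}

Throughout this section $\phi:\mathbb{R}^d\to\mathbb{R}^d$ is a smooth map with bounded derivatives of every order $\ge1$, and $O$ is an open set on which $A=(\nabla\phi)^{-1}$ exists and is bounded. We do not assume that $\phi$ is one to one. The derivatives of $A$ are bounded on $O$ because
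\begin{equation}
\partial_jA=-A(\partial_j\nabla\phi)A. \label{dA}
\end{equation}
We fix $n\ge1$ and a measure $\nu$ with support contained in $O$ and $\|\nu\|_n<\infty$. We define
\[
D_i\nu=\sum_{j=1}^d\partial_j(A^{j,i}\nu),\qquad D_\beta=D_{\beta_1}\cdots D_{\beta_q}.
\]
The following formula is classical.

\begin{lem}\label{IPP}
For $|\beta|\le n$ we have $\partial_\beta(\phi_*\nu)=\phi_*(D_\beta\nu)$.
\end{lem}
\begin{pf}
For $f\in\mathcal{C}^\infty_c$ the chain rule gives $(\partial_if)\circ\phi=\sum_jA^{j,i}\partial_j(f\circ\phi)$ on $O$. Hence $\int(\partial_if)\circ\phi\,d\nu=-\int f\circ\phi\,d(D_i\nu)$, which is the case $|\beta|=1$. Since $D_i\nu$ has its support in $O$ and $\|D_i\nu\|_{n-1}<\infty$, we may iterate.
\end{pf}

\subsection{Estimates of the Sobolev norms}

In the next two lemmas $R$ is a given bound and the constants $C$ depend only on $R$, $n$ and $d$.

\begin{lem}\label{create}
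Let $0<\varepsilon\le1$. Assume that $|\partial_\beta\phi|\le R$ for $1\le|\beta|\le n+1$, that $\|A\|\le R/\varepsilon$ on $O$, and that $\|\partial_\beta\nu\|_0\le R\varepsilon^{-|\beta|}$ for $|\beta|\le n$. Then $\|\phi_*\nu\|_n\le C\varepsilon^{-2n}$.
\end{lem}
\begin{pf}
By (\ref{dA}) and induction, $\|\partial_\alpha A\|\le C\varepsilon^{-1-|\alpha|}$ on $O$ for $|\alpha|\le n$. By the Leibniz rule, $D_\beta\nu$ is a sum of products of $\nu$ and of $|\beta|$ entries of $A$, with $|\beta|$ derivatives shared among the factors. Each entry and each derivative costs $\varepsilon^{-1}$. So $\|D_\beta\nu\|_0\le C\varepsilon^{-2|\beta|}$, and we apply Lemma \ref{IPP}.
\end{pf}

Our key estimate concerns the Markov kernel which moves $x$ to $\phi(x)$ with probability $\pi(x)$ and leaves it in place otherwise. It acts on measures by
\[
K\nu=(1-\pi)\nu+\phi_*(\pi\nu).
\]

\begin{lem}\label{step}
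Let $O=\mathbb{R}^d$ and $\phi(x)=x+a(x)$, and let $\pi:\mathbb{R}^d\to[0,1]$ be smooth. Assume that $\|A\|\le R$, and that $|\partial_\beta a|\le\delta\le R$ and $|\partial_\beta\pi|\le R$ for $0\le|\beta|\le n+1$. Then
\[
\|K\nu\|_n\le(1+C\delta)\|\nu\|_n .
\]
\end{lem}
\begin{pf}
We first check that, for every finite signed measure $\eta$ with $\|\eta\|_1<\infty$,
\begin{equation}
\|\phi_*\eta-\eta\|_0\le C\delta\|\eta\|_1. \label{move}
\end{equation}
This is obvious if $\delta>1/(2d)$. Otherwise $\|\nabla a\|\le1/2$, so the maps $\phi^s(x)=x+sa(x)$, $0\le s\le1$, satisfy $\|(\nabla\phi^s)^{-1}\|\le2$. The identity $f\circ\phi-f=\sum_i\int_0^1a^i\,(\partial_if)\circ\phi^s\,ds$ means that
\[
\phi_*\eta-\eta=-\sum_{i=1}^d\int_0^1\partial_i\big(\phi^s_*(a^i\eta)\big)ds .
\]
By Lemma \ref{IPP} applied to $\phi^s$, each integrand has total variation at most $C\|a^i\eta\|_1\le C\delta\|\eta\|_1$. This proves (\ref{move}).

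Now let $|\beta|\le n$ and write $\partial_\beta(\pi\nu)=\pi\partial_\beta\nu+\eta$. The measure $\eta$ involves only derivatives of $\nu$ of order less than $n$, so $\|\eta\|_1\le C\|\nu\|_n$. Lemma \ref{IPP} gives
\begin{align*}
\partial_\beta K\nu&=\partial_\beta\nu-\partial_\beta(\pi\nu)+\phi_*\big(D_\beta(\pi\nu)\big)\\
&=K\partial_\beta\nu+(\phi_*\eta-\eta)+\phi_*\big((D_\beta-\partial_\beta)(\pi\nu)\big).
\end{align*}
In the last line, the total variation of the first term is at most $\|\partial_\beta\nu\|_0$, since $K$ is a Markov kernel. That of the second term is at most $C\delta\|\nu\|_n$ by (\ref{move}). Finally $A-I=-A\nabla a$ and its derivatives up to order $n$ are bounded by $C\delta$. So $D_\beta-\partial_\beta$ is a differential operator of order at most $n$ with coefficients bounded by $C\delta$, and the third term also contributes at most $C\delta\|\nu\|_n$. We conclude by summing over $\beta$.
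\end{pf}

\section{Stochastic equations with jumps}

\subsection{Notations and hypotheses}

Let $\mu(dz)=h(z)dz$ on $\mathbb{R}^d$ and let $N$ be a Poisson point measure on $\mathbb{R}_+\times\mathbb{R}^d\times\mathbb{R}_+$ with intensity $ds\,\mu(dz)\,du$. The process with generator (\ref{gen}) is the solution of
\begin{equation}
X_t=x+\int_0^tg(X_s)ds+\int_0^t\!\int_{\mathbb{R}^d\times\mathbb{R}_+}c(z,X_{s-})1_{\{u<\gamma(z,X_{s-})\}}N(ds,dz,du). \label{eq}
\end{equation}
The functions $g,c,\gamma,h$ are smooth, $\gamma$ and $h$ are positive, and the following bounds hold for all $z$ and $x$.

\medskip
\textbf{H1.} The function $g$ and its derivatives are bounded.

\medskip
\textbf{H2.} We have $0\le\underline{\gamma}(z)\le\gamma(z,x)\le\overline{C}$ for a measurable function $\underline{\gamma}$ and a constant $\overline{C}$. Each $x$-derivative of $\gamma$ is bounded, and $|\nabla_z\ln(\gamma(z,x)h(z))|\le\ell$ for a constant $\ell$.

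\medskip
\textbf{H3.} i) There is a bounded $\overline{c}\in L^1(\mu)$ such that $|\partial_z^\beta\partial_x^\alpha c(z,x)|\le C_{\alpha,\beta}\,\overline{c}(z)$ for all multi-indices $\alpha,\beta$, void ones included.

ii) The matrix $I+\nabla_xc(z,x)$ is invertible and its inverse is bounded.

iii) There is a measurable function $\underline{c}\ge0$ such that $\sum_{r=1}^d\langle\partial_{z_r}c(z,x),\xi\rangle^2\ge\underline{c}^2(z)|\xi|^2$ for all $\xi\in\mathbb{R}^d$, and
\[
\theta:=\liminf_{\varepsilon\to0}\frac{m(\varepsilon)}{\ln(\varepsilon^{-2})}\in(0,\infty],\qquad\mbox{where}\quad m(\varepsilon)=\int_{\{\underline{c}\ge\varepsilon\}}\underline{\gamma}\,d\mu .
\]

Existence and uniqueness for (\ref{eq}) are standard under H1, H2 and H3 i); see for example [B.G.R].

\begin{rem}\rm
Hypotheses 3.0--3.3 of [B.C] imply H1--H3, with the same $\theta$. Only H3 ii) is written differently there. It is assumed in [B.C] that $\|\nabla_xc(I+\nabla_xc)^{-1}\|\le\widehat{c}=\overline{c}$, and this bounds $(I+\nabla_xc)^{-1}=I-\nabla_xc(I+\nabla_xc)^{-1}$. We use neither of the two alternative conditions which complete their Hypothesis 3.3, namely that the $x$-derivatives of $\ln\gamma$ are integrable (3.3.a) or bounded (3.3.b).
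\end{rem}

\subsection{Main results and examples}

We fix $t>0$ and write $\widehat{p}_{X_t}(\xi)=E(e^{i\langle\xi,X_t\rangle})$. From now on the constants $C$ depend only on $n$, $t$, $d$ and the bounds in H1--H3. The next proposition is proved in Sections \ref{sapprox}--\ref{sfourier}.

\begin{prop}\label{fourier}
Assume H1--H3. For all $n\ge1$, $\varepsilon\in(0,1]$ and $\xi\ne0$,
\[
|\widehat{p}_{X_t}(\xi)|\le\exp\big(-te^{-\ell\varepsilon}m(\varepsilon)\big)+\frac{C}{(\varepsilon^2|\xi|)^n}.
\]
\end{prop}

\begin{theo}\label{density}
Assume H1--H3. For every $0<q<\theta t$ the function $|\xi|^q|\widehat{p}_{X_t}(\xi)|$ is bounded. The law of $X_t$ has a density of class $\mathcal{C}^k$ whenever
\[
\theta t>k+d .
\]
In particular, if $\theta=\infty$, it has a density of class $\mathcal{C}^\infty$ for every $t>0$.
\end{theo}
\begin{pf}
Choose $r\in(0,1)$ with $r\theta t>q$, and then $n$ with $n(1-r)\ge q$. For $|\xi|\ge1$ we apply Proposition \ref{fourier} with $\varepsilon^2=|\xi|^{-r}$. The second term is at most $C|\xi|^{-q}$. The first one is at most $|\xi|^{-q}$ for large $|\xi|$, because
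\[
\liminf_{|\xi|\to\infty}\frac{te^{-\ell\varepsilon}m(\varepsilon)}{\ln|\xi|}=r\theta t>q .
\]
If $\theta t>k+d$ we may take $q>k+d$. Then $(1+|\xi|^k)\widehat{p}_{X_t}(\xi)$ is integrable, and Fourier inversion gives the density.
\end{pf}

\begin{rem}\rm
Let us check that every case of [B.C, Theorem 4] follows.

a) Under 3.3.a, that theorem gives $\mathcal{C}^k$ for $\theta t>4d(3k+3d-1)$, and $\mathcal{C}^\infty$ if $\theta=\infty$. It suffices to note that $4d(3k+3d-1)>k+d$.

b) Under 3.3.b, it assumes in addition polynomial bounds, with exponents $p_1,p_2,\rho$, on two tail integrals and on the $\mu$-measure of balls. If $\theta=\infty$ it gives $\mathcal{C}^k$ for $k<\min(p_1/\rho-1-d,\,p_2/\rho-2-d)$, while we obtain $\mathcal{C}^\infty$. If $\theta<\infty$ it gives $\mathcal{C}^k$ for
\[
k<\sup_{0<r<1/\rho}\min\big(rp_1-1-d,\ rp_2-2-d,\ q^*(1-r\rho)-d\big),\qquad q^*=\Big\lfloor\frac13\Big(\frac{\theta t}{4d}+1\Big)\Big\rfloor .
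\]
This forces $k+d<q^*$, hence again $\theta t>4d(3k+3d-1)>k+d$.

The Fourier estimates of [B.C, Proposition 3] follow as well. They are stated for $q\ge1$ with $4d(3q-1)<\theta t$, so that $q<\theta t$, and their right hand sides are at least $C_q|\xi|^{-q}$.
\end{rem}

\textbf{Example 1 (polynomial decay).} Let $h=1$, let $\underline{\gamma}$ be a positive constant, and suppose that $\overline{c}(z)$ and $\underline{c}(z)$ are of order $|z|^{-p}$ at infinity, with $p>d$. Then $m(\varepsilon)$ is of order $\varepsilon^{-d/p}$, so $\theta=\infty$ and the density is $\mathcal{C}^\infty$ for every $t>0$. Under 3.3.b, [B.C, Example 1] requires $p\ge d(d+3)$ and gives $k<p/d-d-2$.

\medskip
\textbf{Example 2 (exponential decay).} This example, of a familiar type, shows that for $d=1$ the waiting time in Theorem \ref{density} is optimal up to a factor $2$. Take $X_0=0$, $g=0$, $\gamma=h=1$ and a smooth $c=c(z)\ge0$ equal to $0$ for $z\le-1$ and to $e^{-z}$ for $z\ge0$. Then $\theta=1/2$, and we obtain $\mathcal{C}^k$ for $t>2(k+1)$. With probability $e^{-t}\varepsilon^t$ there is no jump with $-1<z<\ln(1/\varepsilon)$ before time $t$. The sum of the other jumps is independent of this event and has mean $t\varepsilon$. Hence $P(X_t\le2t\varepsilon)\ge e^{-t}\varepsilon^t/2$. Since $X_t\ge0$, a $\mathcal{C}^k$ density would make this probability $o(\varepsilon^{k+1})$. So $t>k+1$ is necessary.

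\subsection{Approximation of $X_t$ and propagation of the Sobolev norms}\label{sapprox}

Let $B_M=\{z:|z|<M\}$ and let $X^M$ solve (\ref{eq}) with $N$ restricted to the marks $(z,u)\in B_M\times[0,\overline{C}]$. This set has finite intensity, so $X^M$ is constructed jump after jump. We denote by $P^M_s\nu$ the law of $X^M_s$ when the starting point is independent of $N$ and has law $\nu$. The convergence of $X^M$ follows from the usual $L^1$ argument, as in [B.C].

\begin{lem}\label{approx}
We have $E|X_t-X_t^M|\to0$ as $M\to\infty$.
\end{lem}
\begin{pf}
By H2 and H3 i),
\begin{multline*}
\int_0^\infty\big|c(z,y)1_{\{u<\gamma(z,y)\}}-c(z,y')1_{\{u<\gamma(z,y')\}}\big|du\\
\le\overline{C}|c(z,y)-c(z,y')|+|c(z,y')|\,|\gamma(z,y)-\gamma(z,y')|\le C\overline{c}(z)|y-y'|.
\end{multline*}
Since $g$ is bounded and Lipschitz and $\overline{c}\in L^1(\mu)$, the function $\Delta(s)=E|X_s-X_s^M|$ is bounded on $[0,t]$ and satisfies there
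\[
\Delta(s)\le C\int_{B_M^c}\overline{c}\,d\mu+C\int_0^s\Delta(r)dr .
\]
Gronwall's lemma gives $\Delta(t)\le C\int_{B_M^c}\overline{c}\,d\mu$, which tends to $0$.
\end{pf}

\begin{lem}\label{propa}
For all $M$, all $s\le t$ and every probability measure $\nu$, we have $\|P_s^M\nu\|_n\le C\|\nu\|_n$.
\end{lem}
\begin{pf}
Let $(T_j,Z_j,U_j)_{1\le j\le J}$ be the points of $N$ in $[0,s]\times B_M\times[0,\overline{C}]$, ordered by time. We condition on $J$ and on the $(T_j,Z_j)$. The $U_j$ remain independent and uniform on $[0,\overline{C}]$. So the conditional law of $X_s^M$ is obtained from $\nu$ by applying alternately two kinds of kernels, both covered by Lemma \ref{step}.

At time $T_j$ we have $a=c(Z_j,\cdot)$ and $\pi=\gamma(Z_j,\cdot)/\overline{C}$. By H2 and H3 i), ii), the lemma applies with $\delta=C\overline{c}(Z_j)$.

On an interval of length $r$ without points we have $\pi=1$ and $\phi=\Psi_r$, where $\Psi$ is the flow of $g$. By H1 the derivatives of $\Psi_v$ are bounded uniformly in $|v|\le t$. Moreover $a=\int_0^rg\circ\Psi_v\,dv$ and $A=(\nabla\Psi_{-r})\circ\Psi_r$. So the lemma applies with $\delta=Cr$.

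We multiply these bounds and take the expectation. The exponential formula for Poisson measures gives
\[
\|P^M_s\nu\|_n\le e^{Cs}\,E\Big(\prod_{j=1}^J\big(1+C\overline{c}(Z_j)\big)\Big)\|\nu\|_n
=\exp\Big(Cs+Cs\overline{C}\int_{B_M}\overline{c}\,d\mu\Big)\|\nu\|_n ,
\]
and the last integral is bounded uniformly in $M$.
\end{pf}

\subsection{The regularizing jumps}

We fix $\varepsilon\in(0,1]$ and $M>1$, and we set
\[
\Lambda=\{z\in B_{M-1}:\underline{c}(z)\ge\varepsilon\},\qquad\lambda_M=e^{-\ell\varepsilon}\int_\Lambda\underline{\gamma}\,d\mu<\infty .
\]

\begin{lem}\label{minor}
If $\lambda_M>0$, there is a probability density $w$ with support in $B_M$ such that, for every $y\in\mathbb{R}^d$:

i) $\lambda_Mw(z)\le\gamma(z,y)h(z)$ for all $z$;

ii) the image $\nu_y$ of $w(z)dz$ by $z\mapsto y+c(z,y)$ satisfies $\|\nu_y\|_n\le C\varepsilon^{-2n}$.
\end{lem}
\begin{pf}
By H3 iii), the smallest singular value of $\nabla_zc(z,y)$ is at least $\varepsilon$ for $z\in\Lambda$. The second derivatives of $c$ are bounded, so it is at least $\varepsilon/2$ on the open set
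\[
O=\{z:\mathrm{dist}(z,\Lambda)<\kappa\varepsilon\}\subset B_M,
\]
where $\kappa\in(0,1]$ depends only on their bound. We fix a smooth probability density $\chi$ with compact support in $B_\kappa$, put $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$, and define $w$ by
\[
\lambda_Mw=e^{-\ell\varepsilon}\,\chi_\varepsilon*(1_\Lambda\underline{\gamma}h).
\]
This is a probability density with support in $O$. For $|z-z'|\le\varepsilon$, H2 gives
\[
\underline{\gamma}(z')h(z')\le\gamma(z',y)h(z')\le e^{\ell\varepsilon}\gamma(z,y)h(z),
\]
whence i). Moreover $\|\partial_\beta w\|_{L^1}\le\|\partial_\beta\chi_\varepsilon\|_{L^1}\le C\varepsilon^{-|\beta|}$ for $|\beta|\le n$, so ii) follows from Lemma \ref{create}.
\end{pf}

\subsection{Estimate of the Fourier transform}\label{sfourier}

We can now prove Proposition \ref{fourier}.

\begin{pf}
Suppose that $\lambda_M>0$ and consider the deterministic set of marks
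\[
G=\{(z,u):0\le u<\lambda_Mw(z)/h(z)\}\subset B_M\times[0,\overline{C}].
\]
Let $(\tau,Z,U)$ be the first point of $N$ with mark in $G$. Then $\tau$ is exponential with parameter $\lambda_M$. The variable $Z$ has density $w$ and is independent of $(\tau,Y)$, where $Y=X^M_{\tau-}$. The points after $\tau$ form, after a time shift, a copy of $N$ independent of $(\tau,Y,Z)$.

By Lemma \ref{minor} i) we have $U<\gamma(Z,Y)$, so the jump is accepted and $X^M_\tau=Y+c(Z,Y)$. Therefore, on $\{\tau\le t\}$, the law of $X_t^M$ given $(\tau,Y)$ is $P^M_{t-\tau}\nu_Y$. Lemmas \ref{propa} and \ref{minor} give $\|P^M_{t-\tau}\nu_Y\|_n\le C\varepsilon^{-2n}$. Using (\ref{decay}) and $P(\tau>t)=e^{-t\lambda_M}$, we obtain
\[
\big|E(e^{i\langle\xi,X_t^M\rangle})\big|\le e^{-t\lambda_M}+C\varepsilon^{-2n}|\xi|^{-n}.
\]
This also holds, trivially, if $\lambda_M=0$. Finally we let $M\to\infty$. The constant $C$ does not depend on $M$, $\lambda_M$ increases to $e^{-\ell\varepsilon}m(\varepsilon)$, and the left hand side tends to $|\widehat{p}_{X_t}(\xi)|$ by Lemma \ref{approx}.
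\end{pf}

\section{References}

\noindent [B.C] V. Bally and E. Cl\'ement: Integration by parts formula and applications to equations with jumps. Probab. Theory Related Fields 151, 613--657, 2011. Statements are quoted and numbered as in the version of November 2009, arXiv:0911.3017.

\medskip\noindent [Ba.Ca] V. Bally and L. Caramellino: Convergence and regularity of probability laws by using an interpolation method. Ann. Probab. 45, 2017. arXiv:1409.3118.

\medskip\noindent [B.G.R] V. Bally, D. Goreac and V. Rabiet: Regularity and stability for the semigroup of jump diffusions with state-dependent intensity. Ann. Appl. Probab. 28, 2018. arXiv:1707.02713.

\medskip\noindent [F] N. Fournier: Smoothness of the law of some one-dimensional jumping S.D.E.s with non-constant rate of jump. Electron. J. Probab. 13, 135--156, 2008. arXiv:0704.3922.

\medskip\noindent [L] E. L\"ocherbach: Absolute continuity of the invariant measure in piecewise deterministic Markov processes having degenerate jumps. arXiv:1601.07123.

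\medskip\noindent [N] E. Nummelin: A splitting technique for Harris recurrent Markov chains. Z. Wahrsch. Verw. Gebiete 43, 309--318, 1978.

\end{document}
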